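\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\At}{\mathit{At}}
\newcommand{\n}{\mathbf{not}}
\newcommand{\sz}{\mathit{size}}
\newcommand{\head}{\mathit{head}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\rec}{\mathit{rec}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\LM}{\mathit{LM}}
\newcommand{\IN}{\mathit{IN}}
\newcommand{\OCC}{\mathit{OCC}}
\newcommand{\wfs}{\mathit{wfs}}
\newcommand{\LP}{\mathcal{LP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent Proof:}{\hfill$\Box$\medskip}

\title{On computing the well-founded semantics\\
in the presence of nonlinear recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The alternating-fixpoint algorithm finds the well-founded model of a
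propositional program $P$ in time $O(|\At(P)|\times\sz(P))$. Lonc and
Truszczy\'nski gave a faster method for programs with at most one positive
atom in each body, and asked for an extension to a significantly larger class.
We give two algorithms that apply to all programs. The first runs in time
$\dim(P)\times\sz(P)^{1+o(1)}$, where the dimension $\dim(P)$ is at most
logarithmic in the number of leaves of the smallest proof trees. It is
therefore almost linear for all programs with the polynomial fringe property.
It is also almost linear for a syntactically defined class that allows long
recursive rules and exponentially large proofs. The second algorithm is
elementary and runs in time $O(|\At(P)|\times|P|+\sz(P))$, where $|P|$ is the
number of rules. We do not settle whether every program can be handled in
truly subquadratic time.
\end{abstract}

\section{Introduction}
\label{intro}

The well-founded semantics \cite{vrs91} assigns a single three-valued model to
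every normal logic program. The standard way to compute this model is the
alternating-fixpoint algorithm of Van Gelder \cite{vg89}. For a propositional
program $P$ with $n$ atoms and $\sz(P)$ occurrences of atoms, it takes
$O(n\times\sz(P))$ steps. The expensive part is finding atoms that have lost
all their proofs but still support each other through positive loops. The
algorithm looks for them from scratch, up to $n$ times.

Faster algorithms were designed for programs with short positive bodies.
Berman, Schlipf and Franco \cite{bsf95} obtained the bound
$O(n^{4/3}|P|^{2/3}+\sz(P))$ for programs with at most two positive atoms in
each body. Lonc and Truszczy\'nski \cite{lt01} obtained $O(n^2+\sz(P))$ for
the class $\LP_1$ of programs with at most one. They asked whether their
approach extends to a significantly larger class with a simple syntactic
description, and they pointed to the lack of progress for arbitrary programs.

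The same difficulty arises in B\"uchi games. There, the classical bound was
improved by a logarithmic factor for graphs of constant out-degree (see
\cite{chp06}), and Chatterjee and Henzinger \cite{ch14} gave an algorithm that
is quadratic in the number of vertices. In the game associated with a program,
both atoms and rules are vertices.

Much more is known about directed graphs. Reachability from a source can be
maintained under deletions of edges in almost linear total time
\cite{bpw19,bck24}. So can strongly connected components under insertions
\cite{ckl24}. The algorithm of \cite{bpw19} has been used to speed up fixpoint
computations on Markov decision processes \cite{cdhs19}. It applies directly
to $\LP_1$, where proofs are paths, and we do not count that observation among
our results. It does not apply directly once a rule has two recursive
premises, for then proofs are trees.

In this paper we show that graph algorithms can nevertheless be used for every
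program, at a price that is only \emph{logarithmic} in the size of these
trees. We define the \emph{dimension} $\dim(P)$ of a program and compute the
well-founded model deterministically in time
\[
\dim(P)\times\sz(P)^{1+o(1)}.
\]
The algorithm does not need to know the dimension. If, in each reduct of $P$,
every provable atom has a proof tree with at most $f$ leaves, then
$\dim(P)\le 1+\log_2 f$. There are three consequences.
\begin{enumerate}
\item The running time is almost linear whenever the positive part of the
program has the polynomial fringe property of Ullman and Van Gelder
\cite{uvg88}. For such programs, unrestricted recursion through negation costs
little more than one least-model computation on the ground program.
\item For programs of size polynomial in $n$, Van Gelder's bound is improved
by a polynomial factor as soon as $f\le 2^{n^{1-\varepsilon}}$ for a fixed
$\varepsilon>0$.
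\item The running time is almost linear on a syntactically defined class
$\LP_1^*$, recognizable in linear time. It contains $\LP_1$. It also contains
every program in which each atom has at most one recursive rule, however long.
This provides a class of the kind sought in \cite{lt01}, although our method
of detecting loops differs from theirs.
\end{enumerate}

The notion of dimension is adapted from the dimension, or Strahler number, of
derivation trees. Esparza, Kiefer and Luttenberger \cite{ekl10} used it to
analyze Newton's method, which solves a nonlinear system through a sequence of
linear ones. Kafle, Gallagher and Ganty \cite{kgg18} applied it to Horn
clauses. Our contribution is to show that the entire sequence can be
maintained while rules disappear, with each graph changing in one direction
only. We also show that branching which involves no choice of a rule need not
be counted.

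We complement this with an elementary algorithm whose running time does not
depend on the dimension. It takes $O(n\times|P|+\sz(P))$ steps on every
program, so the leading term of Van Gelder's bound is divided by the average
length of a rule. It also extends the bound $O(n^2+\sz(P))$ of \cite{lt01} to
all programs with $O(n)$ nonlinear recursive rules. It is an adaptation of the
sparsification technique of \cite{ch14}.

Neither algorithm removes the quadratic worst case. Both bounds are at least
quadratic for programs of size $\Theta(n)$ and dimension $\Theta(n)$.

Section \ref{prel} fixes the notation and states the results on graphs that we
use. Section \ref{algs} introduces the dimension and reduces our problem to
maintaining the value of one operator. Section \ref{level} shows how to
maintain it and proves the main theorem. Section \ref{sparse} presents the
second algorithm, and Section \ref{conc} discusses what remains open.

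\section{Preliminaries}
\label{prel}

Throughout, $P$ is a nonempty finite propositional normal program,
$\At=\At(P)$ is its set of atoms, $n=|\At|$, and
$\overline{X}=\At\setminus X$. For a rule $r$, we write $\head(r)$ for its
head and $\pos(r)$ for the set of atoms occurring positively in its body.

We use the notation of \cite{lt01}. For $M\subseteq\At$, the program $P_M$
consists of the rules of $P$ that contain no literal $\n(a)$ with $a\in M$.
Erasing all negative literals from a program $Q$ gives the Horn program $Q^h$,
whose least model is $\LM(Q^h)$. The operator $\GL(M)=\LM(P_M^h)$ is
antimonotone. The set $T_\wfs$ of true atoms is the least fixpoint of $\GL^2$,
and the set of false atoms is $F_\wfs=\overline{\GL(T_\wfs)}$. The program
$P_{F,T}$ consists of those $r\in P_T$ for which $\head(r)\notin F$ and
$\pos(r)\cap F=\emptyset$.

A \emph{proof tree} in $Q\subseteq P$ is a finite rooted tree with a rule of
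$Q$ at each node. A node with the rule $r$ \emph{derives} $\head(r)$, and it
has one child deriving $b$ for each $b\in\pos(r)$. The \emph{fringe} $f(P)$ is
the least $f\ge1$ such that, for every $M\subseteq\At$, each atom of $\GL(M)$
has a proof tree in $P_M$ with at most $f$ leaves. Proof trees in $P_M$ use
only rules from
\[
P[M]=\{r\in P_M\colon \pos(r)\subseteq\GL(M)\}.
\]

The \emph{positive dependency graph} of $P$ has an edge from $\head(r)$ to
each atom of $\pos(r)$, for every $r\in P$. Let $K_1,K_2,\ldots$ be its
strongly connected components, numbered so that no edge leads to a component
with a larger index. They can be found in linear time. We denote by $\rec(r)$
the set of atoms of $\pos(r)$ that lie in the component of $\head(r)$, and we
call $r$ \emph{recursive} if $\rec(r)\ne\emptyset$. These notions always refer
to $P$, even when we consider a subprogram.

For $Q\subseteq P$, let $R(Q)$ be the least model of the rules
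$\head(r)\leftarrow\rec(r)$, $r\in Q$. Clearly $\LM(Q^h)\subseteq R(Q)$. There
is a partial converse.

\begin{lemma}\label{comp}
Let $Q\subseteq P$ and let $A$ contain $\pos(r)$ for all $r\in Q$. If
$A\cap K_j\subseteq R(Q)$ for all $j<i$, then
$R(Q)\cap K_j\subseteq\LM(Q^h)$ for all $j\le i$.
\end{lemma}
\begin{proof}
We use induction on $j$ and, within $K_j$, on the order in which atoms enter
$R(Q)$. Let $a\in K_j$ enter by the rule $r$. The atoms of $\rec(r)$ lie in
$K_j$ and entered earlier. The other atoms of $\pos(r)$ lie in $A$ and in
earlier components, so they belong to $R(Q)$. By induction
$\pos(r)\subseteq\LM(Q^h)$, and hence $a\in\LM(Q^h)$.
\end{proof}

We use the following known results. The graphs in them are directed and have
at most $m$ vertices and $m$ edges. Operations are processed on-line.

\begin{theorem}\label{graphs}
\begin{enumerate}
\item A sequence of edge deletions, mixed with $O(m)$ queries whether a vertex
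is reachable from a fixed vertex $s$, can be processed deterministically in
total time $m^{1+o(1)}$ \cite{bck24}. It can also be processed by a randomized
algorithm that never errs and takes expected time $O(m\log^4m)$ on each fixed
sequence \cite{bpw19}.
\item A sequence of edge insertions, mixed with $O(m)$ queries whether two
vertices are strongly connected, can be processed deterministically in total
time $m^{1+o(1)}$ \cite{ckl24}.
\end{enumerate}
\end{theorem}

The algorithms cited in part (1) maintain strongly connected components.
Reachability is obtained by adding an edge from every vertex to $s$.

Within the same bounds we can list the vertices that become unreachable. If
the deletion of $(u,v)$ makes $w$ unreachable, then some path from $v$ to $w$
consists of newly unreachable vertices. So it is enough to search from $v$,
querying each vertex met and continuing only from newly unreachable ones. Each
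edge causes at most two queries in total.

\section{Algorithms}
\label{algs}

Both our algorithms follow the template given in \cite[Section 3]{lt01}.

\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
{\bf Algorithm 1}\\
1\>$F:=\emptyset$;\\
2\>{\bf repeat}\\
3\>\>$T:=\GL(\overline F)$; \ $Q:=P_{F,T}$;\\
4\>\>choose $U\subseteq\overline F\setminus\LM(Q^h)$, nonempty if possible;\\
5\>\>$F:=F\cup U$\\
6\>{\bf until} $U=\emptyset$;\\
7\>{\bf return} $T$ and $F$.
\end{tabbing}

The sets $F$ and $T$ only grow, so $Q$ only loses rules. It is shown in
\cite{lt01} that everything except line 4 can be done incrementally, in total
time $O(\sz(P))$. We include the proof of correctness because we need its
invariant.

\begin{lemma}\label{template}
Whenever line 4 is reached, $P[T]\subseteq Q$ and $\LM(Q^h)=\GL(T)$.
Algorithm 1 returns $T_\wfs$ and $F_\wfs$.
\end{lemma}
\begin{proof}
We show by induction that $F\cap\GL(T)=\emptyset$ and $F\subseteq F_\wfs$ at
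line 4. Both hold initially. The first implies $P[T]\subseteq Q\subseteq P_T$,
so $\LM(Q^h)=\GL(T)$. The second implies $T\subseteq T_\wfs$, so
$\overline{\GL(T)}\subseteq F_\wfs$. Thus $F\cup U$ is disjoint from $\GL(T)$
and contained in $F_\wfs$. Since $\GL(T)$ can only shrink in the next
iteration, both properties are preserved.

At termination $\overline F=\GL(T)$, so $T=\GL^2(T)$. As
$T\subseteq T_\wfs$, we get $T=T_\wfs$ and $F=F_\wfs$.
\end{proof}

To implement line 4, we approximate $R(Q)$ by a short chain of sets. We call
an atom $a$ \emph{determinate} if it is the head of exactly one recursive rule
of $P$, and we denote that rule by $r_a$. All other atoms are \emph{choice
atoms}. A rule is \emph{forced} if it is nonrecursive or has a determinate
head. For $Q\subseteq P$ and $X\subseteq\At$ we define three sets.
\begin{itemize}
\item $D_Q(X)$ is the least $Y\supseteq X$ that contains $\head(r)$ for every
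forced rule $r\in Q$ with $\rec(r)\subseteq Y$.
\item $L_Q(X)$ is the least $Y\supseteq X$ with the following property. If
$r\in Q$ is not forced, and $\rec(r)\subseteq D_Q(X\cup C)$ for some
$C\subseteq Y$ consisting of at most one choice atom, then $\head(r)\in Y$.
\item $N_Q(X)=D_Q(L_Q(X))$.
\end{itemize}
Informally, a step of $L_Q$ may use $X$ and forced rules freely, but it may
use only one of the atoms obtained in earlier steps. Every atom of
$L_Q(X)\setminus X$ is a choice atom.

We put $X_0(Q)=\emptyset$ and $X_{j+1}(Q)=N_Q(X_j(Q))$. The three operators
are monotone in $Q$ and in $X$, and they map subsets of $R(Q)$ to subsets of
$R(Q)$. Hence $X_j(Q)$ is monotone in $j$ and in $Q$, and
$X_j(Q)\subseteq R(Q)$. Moreover, $N_Q(X)$ contains the head of every
$r\in Q$ with $\rec(r)\subseteq X$, so $X_n(Q)=R(Q)$.

The \emph{dimension} $\dim(P)$ is the least $d\ge1$ such that
\[
\GL(M)\subseteq X_d(P[M])\quad\mbox{for every } M\subseteq\At.
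\]
Since $\GL(M)\subseteq R(P[M])$, we have $\dim(P)\le n$.

The dimension can be estimated from the text of the program. For a rule $r$,
consider the least set that contains $\rec(r)$ and, with each determinate atom
$a$, contains $\rec(r_a)$. Let $\ch(r)$ consist of the choice atoms in this
set. We call $r$ \emph{branching} if it is not forced and $|\ch(r)|\ge2$.

We denote by $\LP_1^*$ the class of programs without branching rules. A
program belongs to it if, for example, in each component either all rules
satisfy $|\rec(r)|\le1$ or all atoms are determinate. Membership can be tested
in linear time, by propagating choice atoms backwards through determinate
atoms and keeping at most two of them at each atom and each rule.

\begin{theorem}\label{bounds}
For every program $P$:
\begin{enumerate}
\item $\dim(P)\le 1+\lfloor\log_2 f(P)\rfloor$.
\item If no simple path within a component of the positive dependency graph
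contains more than $b$ heads of branching rules, then $\dim(P)\le b+1$. In
particular, programs in $\LP_1^*$ have dimension $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $M$, let $Q=P[M]$, and omit $Q$ from the notation.

(1) We prove the following claim. If $a$ has a proof tree in $Q$ with fewer
than $2^{j+1}$ leaves, then $a\in D(X_j\cup C)$ for some $C\subseteq L(X_j)$
consisting of at most one choice atom. The claim implies $a\in X_{j+1}$, which
gives (1).

We use induction on $j$, and then on the height of the tree. Let $r$ be the
rule at the root. A child whose subtree has fewer than $2^j$ leaves derives an
atom of $X_j$. (For $j=0$ there is no such child.) At most one child remains,
and the induction on height applies to it. So $\rec(r)\subseteq D(X_j\cup C)$
for a set $C$ of the required form. If $r$ is forced, then
$a\in D(X_j\cup C)$. Otherwise $a$ is a choice atom in $L(X_j)$, and the claim
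holds with $\{a\}$ in place of $C$.

(2) Take a proof tree with the fewest nodes for an atom of $\GL(M)$. No atom
is derived twice on one branch. At each node, with rule $r$, keep only the
children deriving atoms of $\rec(r)$. The branches of the remaining tree
follow simple paths within a component, so each uses at most $b$ branching
rules.

Suppose a node derives $a$ by the rule $r$, and each downward path starting at
this node uses at most $j$ branching rules. We show by induction on height
that $a\in X_{j+1}$, and that $a\in L(X_j)$ if $r$ is not forced.

If $r$ is forced, then $\rec(r)\subseteq X_{j+1}$ by induction, and $X_{j+1}$
is closed under forced rules. If $r$ is branching, then $j\ge1$ and
$\rec(r)\subseteq X_j$ by induction, so $a\in L(X_j)$.

In the remaining case $r$ is not forced and $|\ch(r)|\le1$. Descend from the
children of the node for as long as the rules are forced. Let $C$ be the set
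of atoms derived at the first nodes reached whose rules are not forced. Then
$C\subseteq\ch(r)$ and $\rec(r)\subseteq D(C)$. By induction
$C\subseteq L(X_j)$. Hence $a\in L(X_j)$.
\end{proof}

For an example, let $k\ge2$ and consider the facts $a_0$ and $b_0$ together
with the rules
\[
\begin{array}{ll}
a_{i+1}\leftarrow a_i,b_i\qquad b_{i+1}\leftarrow a_i,b_i & (0\le i<k)\\[2pt]
z\leftarrow a_k,b_k\qquad a_0\leftarrow z\qquad b_0\leftarrow z. &
\end{array}
\]
There is one component, and every proof tree of $z$ has at least $2^{k+1}$
leaves. Yet all atoms are determinate, so the dimension is $1$. Now add the
rules $a_i\leftarrow z$ and $b_i\leftarrow z$ for $1\le i\le k$. Their heads
become choice atoms, and $X_j(P)=\{a_i,b_i\colon i\le j\}$ for $1\le j<k$. The
dimension becomes $k$.

We can now describe our first implementation of line 4. It keeps an integer
$d$, initially $1$, whose value is preserved between calls.

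\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
{\bf procedure} {\it unfounded}\\
1\>{\bf loop}\\
2\>\>$W:=\overline F\setminus X_d(Q)$;\\
3\>\>{\bf if} $W=\emptyset$ {\bf then return} $\emptyset$;\\
4\>\>$U:=W\cap K_i$, for the least $i$ that makes this set nonempty;\\
5\>\>{\bf if} $\pos(r)\cap U\ne\emptyset$ for all $r\in Q$ with
$\head(r)\in U$ {\bf then return} $U$;\\
6\>\>$d:=2d$.
\end{tabbing}

\begin{theorem}\label{correct}
The procedure {\it unfounded} implements line 4 of Algorithm 1. It doubles $d$
only when $d<\dim(P)$.
\end{theorem}
\begin{proof}
All positive body atoms of $Q$ lie in $\overline F$, so Lemma \ref{comp}
applies with $A=\overline F$.

If the procedure returns in line 3, then $\overline F\subseteq R(Q)$, and the
lemma gives $\overline F\subseteq\LM(Q^h)$. If it returns in line 5, then no
atom of $U$ can be the first atom of $U$ derived in $Q^h$. So $U$ is a
nonempty subset of $\overline F\setminus\LM(Q^h)$.

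Suppose the test in line 5 fails for a rule $r$. The atoms of $\pos(r)$ lie in
$\overline F$, in components $K_j$ with $j\le i$, and outside $U$. By the
choice of $i$, they belong to $X_d(Q)\subseteq R(Q)$. For the same reason
$\overline F\cap K_j\subseteq R(Q)$ for $j<i$. Lemma \ref{comp} gives
$\pos(r)\subseteq\LM(Q^h)$. By Lemma \ref{template}, $\head(r)\in\GL(T)$. If
$d\ge\dim(P)$, then
\[
\head(r)\in\GL(T)\subseteq X_d(P[T])\subseteq X_d(Q),
\]
contrary to $\head(r)\in W$. So $d<\dim(P)$. In particular, the procedure
terminates.
\end{proof}

It remains to maintain $X_d(Q)$ as $Q$ shrinks.

\section{Procedure {\it level}}
\label{level}

In this section we maintain $N_Q(X)$ while rules are deleted from $Q$ and
atoms are deleted from $X$, one at a time. Initially $Q=P$ and $X=\At$.

The idea is as follows. We unfold determinate atoms top-down and record on
which choice atoms each rule depends. These dependencies only grow. A rule
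that depends on no choice atom can be applied at once. A rule that depends on
two is of no use to $L_Q$. A rule that depends on exactly one behaves like an
edge of a graph. We cannot tell in advance which atom this will be, so we
represent that edge by a path in a graph that is known from the start.

A \emph{node} is an atom or a recursive rule of $P$. An atom is \emph{given}
if it belongs to $X$ or is the head of a nonrecursive rule of $Q$. A choice
atom that is not given is \emph{open}.

The graph $G$ on the nodes has an edge $(r,b)$ for every recursive rule
$r\in P$ and every $b\in\rec(r)$. In addition, we insert the edge $(a,r_a)$
when a determinate atom $a$ ceases to be given. Edges of $G$ are never
deleted. Given atoms and choice atoms have no successors in $G$.

A rule is \emph{blocked} if it is not in $Q$. An atom $a$ is \emph{blocked} if
the insertion of $(a,r_a)$ closed a cycle. Each blocked atom lies on a cycle.
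Conversely, each cycle contains a blocked atom, namely the tail of its most
recently inserted edge.

A node $v$ is \emph{clear} if no blocked node is reachable from it in $G$. Let
$S(v)$ be the set of open atoms reachable from $v$ in $G$. (Every node is
reachable from itself.) We define
\[
\lab(v)=\left\{\begin{array}{ll}
0 & \mbox{if $v$ is clear and $S(v)=\emptyset$,}\\
c & \mbox{if $v$ is clear and $S(v)=\{c\}$,}\\
\top & \mbox{otherwise.}
\end{array}\right.
\]
Order the labels by $0<c<\top$, with distinct atoms incomparable. Since nodes
never cease to be open or blocked, labels only increase. Thus each label
changes at most twice. The label of a choice atom $c$ is $0$ while $c$ is
given, and it is $c$ afterwards.

We also keep a graph $H$, whose vertices are the nodes and a new vertex $s$.
Initially $H$ has an edge $(s,v)$ for every node $v$. For every recursive rule
$r$, it has the edge $(r,\head(r))$ and the edges $(b,r)$, $b\in\rec(r)$.
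Edges of $H$ are never inserted. Initially all labels are $0$ and no node is
marked. After each deletion from $Q$ or $X$ we run the following procedure.

\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
{\bf procedure} {\it level}\\
1\>update the given, open and blocked nodes, and the graph $G$;\\
2\>update all labels;\\
3\>{\bf for} each node $v$ whose label has changed {\bf do}\\
4\>\>{\bf if} $v$ is open {\bf then} delete $(s,v)$ from $H$\\
5\>\>{\bf else if} $\lab(v)=\top$ {\bf then} delete from $H$ all edges
entering $v$\\
6\>\>{\bf else} delete from $H$ the edge $(s,v)$ and all $(w,v)$ with
$\lab(w)=0$;\\
7\>mark the blocked nodes, and the open atoms unreachable from $s$ in $H$;\\
8\>mark every node from which a marked node is reachable in $G$;\\
9\>{\bf return} the newly marked atoms.
\end{tabbing}

To illustrate it, consider the program
\[
\begin{array}{llll}
r_1\colon u\leftarrow c,x\quad & r_2\colon v\leftarrow c,u\quad &
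r_3\colon a\leftarrow u,v\quad & r_4\colon c\leftarrow x\\
r_5\colon c\leftarrow a & r_6\colon a\leftarrow a &
r_7\colon x\leftarrow a. &
\end{array}
\]
Its choice atoms are $a$ and $c$. Delete $c$, $u$, $v$, $a$ from $X$, in this
order, leaving $X=\{x\}$. The nodes $r_1$, $u$, $r_2$, $v$ and $r_3$ get the
label $c$, while $r_4$ keeps the label $0$. The graph $H$ still contains the
path $s,r_4,c,r_1,u,r_3,a$. This path uses only one premise of $r_3$, which is
safe because both premises depend on $c$ alone. No atom is marked. If we now
delete $r_4$ from $Q$, its label becomes $\top$, and $c$ and $a$ become
unreachable. The procedure returns $a$, $c$, $u$ and $v$.

We turn to correctness. The first lemma explains the meaning of $G$.

\begin{lemma}\label{good}
Let $C$ be a set of choice atoms. Call a node $v$ \emph{good} if it is clear
and $S(v)\subseteq C$. An atom is good if and only if it belongs to
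$D_Q(X\cup C)$. A recursive rule $r$ is good if and only if $r\in Q$ and
$\rec(r)\subseteq D_Q(X\cup C)$.
\end{lemma}
\begin{proof}
A node is good if and only if it is not a blocked rule, it is not an open atom
outside $C$, and all its successors in $G$ are good. Blocked atoms need no
separate mention here, because such an atom is reachable from its own
successor.

It follows that given atoms and atoms of $C$ are good. It also follows that a
determinate atom $a$ is good whenever $r_a\in Q$ and all atoms of $\rec(r_a)$
are good. So every atom of $D_Q(X\cup C)$ is good.

Conversely, good nodes lie on no cycle, so we can use induction from the sinks
of $G$. A good atom without successors is given or belongs to $C$. A good atom
$a$ with a successor is determinate, its rule $r_a$ is in $Q$, and the atoms
of $\rec(r_a)$ are good. In both cases the atom belongs to $D_Q(X\cup C)$.

The statement about rules follows from the statement about atoms and the first
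sentence of the proof.
\end{proof}

\begin{theorem}\label{levelok}
After each call of the procedure {\it level}:
\begin{enumerate}
\item An open atom is reachable from $s$ in $H$ if and only if it belongs to
$L_Q(X)$.
\item The unmarked atoms are exactly the atoms of $N_Q(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The graph $H$ has the following properties.
\begin{itemize}
\item[(a)] The edge $(s,v)$ is present if and only if $\lab(v)=0$.
\item[(b)] No edge enters a node with the label $\top$.
\item[(c)] If $r$ is not forced, the edge $(r,\head(r))$ is present.
\item[(d)] If $\lab(v)$ is an atom $c\ne v$, then some edge enters $v$. Every
such edge comes from a node that has the label $c$ and is a successor of $v$
in $G$.
\end{itemize}
The first three are immediate from lines 4--6. For (d), consider the call in
which $v$ received the label $c$. The node $v$ was then a rule, or a
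determinate atom that was not given. So its predecessors in $H$ were $s$ and
its successors in $G$. Each of those successors had the label $0$ or $c$, and
at least one had the label $c$. Line 6 kept exactly the edges from the latter.
None of their labels can change later without making $\lab(v)=\top$. This
proves (d).

Start at a node with the label $c$ and follow edges of $H$ backwards. By (d),
until we reach $c$ we follow a path of $G$ through clear nodes. Such a path
cannot repeat a node. Hence every node with the label $c$ is reachable from
$c$ in $H$.

Let $Y$ consist of the given atoms and the open atoms reachable from $s$. We
check that $Y$ has the closure property defining $L_Q(X)$. Suppose that
$r\in Q$ is not forced and $\rec(r)\subseteq D_Q(X\cup C)$, where
$C\subseteq Y$ consists of at most one choice atom. By Lemma \ref{good},
$\lab(r)$ is $0$ or an open atom of $C$. In both cases $r$ is reachable from
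$s$. By (c), so is the choice atom $\head(r)$, which therefore lies in $Y$.
Thus $L_Q(X)\subseteq Y$.

For the converse, we show by induction on the distance from $s$ that every
reachable node $v$ has $\lab(v)=0$ or $\lab(v)\in L_Q(X)$. By (b),
$\lab(v)\ne\top$. Suppose $\lab(v)$ is an atom $c$, and let $w$ precede $v$ on
a shortest path from $s$. By (a), $w\ne s$. If $v\ne c$, then $\lab(w)=c$ by
(d), and the induction hypothesis applies. If $v=c$, then $w$ is a recursive
rule with the head $c$, and $\lab(w)=0$ or $\lab(w)\in L_Q(X)$. By Lemma
\ref{good}, $w\in Q$ and $\rec(w)\subseteq D_Q(X\cup S(w))$. The set $S(w)$
consists of at most one choice atom of $L_Q(X)$. So $c\in L_Q(X)$.

(2) Let $C$ be the set of choice atoms of $L_Q(X)$. Then
$N_Q(X)=D_Q(X\cup C)$. By Lemma \ref{good} and part (1), an atom lies outside
this set exactly when it reaches, in $G$, a blocked node or an open atom that
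is unreachable in $H$. Once true, this condition remains true. So it describes
exactly the marked atoms.
\end{proof}

\begin{lemma}\label{leveltime}
All calls of the procedure {\it level} together take $O(\sz(P))$ steps, plus
the time for one run of each of the two structures of Theorem \ref{graphs}
with $m=O(\sz(P))$.
\end{lemma}
\begin{proof}
Both graphs have $O(\sz(P))$ vertices and edges. To recognize given atoms, we
count for each atom its nonrecursive rules in $Q$. To see whether $(a,r_a)$
closes a cycle, we insert it and ask whether $a$ and $r_a$ are strongly
connected.

Give each blocked node the value $\top$, each open atom $c$ the value $c$, and
every other node the value $0$. Then $\lab(v)$ is the least upper bound of the
values of the nodes reachable from $v$ in $G$. We maintain it by passing every
increase backwards along the edges of $G$. An edge is examined when it is
inserted and when the label of its endpoint increases, so at most three times.
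Marks are propagated in the same way.

Lines 4--6 scan the edges entering a node at most twice. The newly unreachable
vertices needed in line 7 are listed as explained after Theorem \ref{graphs}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
The well-founded model of an arbitrary finite propositional normal program $P$
can be computed
\begin{enumerate}
\item deterministically, in time $\dim(P)\times\sz(P)^{1+o(1)}$;
\item by a randomized algorithm that never errs, in expected time
\[
O\big((1+\log f(P))\times\sz(P)\log^4\sz(P)\big).
\]
\end{enumerate}
Neither algorithm needs $\dim(P)$ or $f(P)$ as input.
\end{theorem}
\begin{proof}
(1) We run Algorithm 1 with the procedure {\it unfounded}. To maintain
$X_d(Q)$ we use $d$ copies of the structure of this section. In the first copy
we delete all atoms from $X$. Atoms returned by copy $j$ are deleted from the
set $X$ of copy $j+1$. Rules that leave $Q$ are deleted in all copies. By
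Theorem \ref{levelok}, copy $j$ then represents $X_j(Q)$. When $d$ is doubled,
we create all copies anew and delete in them the rules of $P\setminus Q$.

By Theorem \ref{correct}, the last value of $d$ is less than $2\dim(P)$. So
fewer than $4\dim(P)$ copies are ever created. Each costs $\sz(P)^{1+o(1)}$ by
Lemma \ref{leveltime}.

We keep $W$ in a heap ordered by the index of the component. This costs
$O(n\log n)$ for each value of $d$. The test in line 5 of {\it unfounded}
scans the rules with heads in $U$. If it succeeds, these rules leave $Q$, so
successful tests cost $O(\sz(P))$ in total. It fails at most once for each
value of $d$. The bound follows.

(2) Our arguments use the fact that a determinate atom has exactly one
recursive rule, but they never use the converse. So they remain valid if we
declare all atoms to be choice atoms and define the dimension accordingly. In
particular, Theorem \ref{bounds}(1) still holds. No edge is now ever inserted
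in $G$, and Theorem \ref{graphs}(2) is not needed.

For $H$ we use the randomized structure of Theorem \ref{graphs}(1). Its
answers are always correct, and the rest of the algorithm is deterministic.
Hence the sequence of operations on each copy depends only on $P$, and each
copy takes expected time $O(\sz(P)\log^4\sz(P))$.
\end{proof}

Let $\Pi$ be a fixed function-free program with variables. Let $\Pi^+$ be the
Horn program obtained by treating each negated predicate as a new database
predicate. The program $\Pi^+$ has the \emph{polynomial fringe property}
\cite{uvg88} if, on every database, each derivable atom has a proof tree whose
number of leaves is polynomial in the size of the database. An example with a
nonlinear rule is
\[
\begin{array}{l}
\mathit{path}(x,y)\leftarrow \mathit{edge}(x,y),\ \n(\mathit{closed}(x,y))\\
\mathit{path}(x,y)\leftarrow \mathit{path}(x,z),\ \mathit{path}(z,y)\\
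\mathit{closed}(x,y)\leftarrow \mathit{guard}(x,y,u,v),\ \mathit{path}(u,v).
\end{array}
\]

\begin{corollary}\label{cor}
\begin{enumerate}
\item The well-founded model of a program $P\in\LP_1^*$ can be computed
deterministically in time $\sz(P)^{1+o(1)}$.
\item Suppose $\Pi^+$ has the polynomial fringe property, and let $P$ consist
of a database and the ground instances of $\Pi$ over it. The well-founded
model of $P$ can be computed deterministically in time $\sz(P)^{1+o(1)}$, and
in expected time $O(\sz(P)\log^5\sz(P))$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorems \ref{bounds}(2) and \ref{main}. For part (2),
fix $M$ and interpret the new database predicates by the complement of $M$.
The enlarged database has size polynomial in $\sz(P)$, and $\Pi^+$ derives
from it every atom of $\GL(M)$. Removing the leaves with new predicates from a
proof tree gives a proof tree in $P_M$ with no more leaves. Hence
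$\log f(P)=O(\log\sz(P))$, and Theorems \ref{bounds}(1) and \ref{main} apply.
\end{proof}

\section{Procedure {\it sparse}}
\label{sparse}

Our second implementation of line 4 of Algorithm 1 uses only lists and
counters. Following the idea of \cite{ch14}, it looks for false atoms in a
sequence of increasingly accurate simplifications of $Q$. If it has to examine
a large one, then the atoms it finds remove a large part of the program.

Call a rule $r$ \emph{nonlinear} if $|\rec(r)|\ge2$. Let $q$ be the number of
nonlinear rules of $P$, and let $h$ be the number of atoms that are heads of
rules. If some atoms are not heads, we return them in the first iteration. So
we may assume $|\overline F|\le h$.

For each $a\in\overline F$ we keep the number of its nonrecursive rules in $Q$
and two lists, together with their lengths:
\begin{itemize}
\item $\IN(a)$, the distinct atoms $b$ such that some $r\in Q$ has
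$\head(r)=a$ and $\rec(r)=\{b\}$;
\item $\OCC(a)$, the nonlinear rules $r\in Q$ with $a\in\rec(r)$.
\end{itemize}
Each entry of $\IN(a)$ counts the rules that it represents. The lists are set
up by bucket sorting, and deleting a rule takes time proportional to its
length. The total cost is $O(\sz(P))$.

For an integer $k$, the Horn program $Q_k$ consists of:
\begin{enumerate}
\item the fact $a$, if $a$ is the head of a nonrecursive rule of $Q$ or
$|\IN(a)|>k$;
\item the rules $a\leftarrow b$, for $b\in\IN(a)$, if $|\IN(a)|\le k$;
\item the rule
$\head(r)\leftarrow\{b\in\rec(r)\colon|\OCC(b)|\le k\}$, for each nonlinear
$r\in Q$.
\end{enumerate}
We can build $Q_k$ in time $O(hk+q)$, because we scan only those lists $\IN$
and $\OCC$ that have length at most $k$. Its least model can be found within
the same bound \cite{dg84}.

\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
{\bf procedure} {\it sparse}\\
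1\>$k:=\lceil(h+q)/h\rceil$;\\
2\>{\bf loop}\\
3\>\>$U:=\overline F\setminus\LM(Q_k)$;\\
4\>\>{\bf if} $U\ne\emptyset$ {\bf or} $k\ge h+q$ {\bf then return} $U$;\\
5\>\>$k:=2k$.
\end{tabbing}

\begin{lemma}\label{charge}
The procedure {\it sparse} implements line 4 of Algorithm 1. Suppose it
returns $U\ne\emptyset$ after doubling $k$ at least once. Then $|U|>k/2$, or
more than $k/2$ nonlinear rules of $Q$ have a positive body atom in $U$.
\end{lemma}
\begin{proof}
For every $r\in Q$, the program $Q_k$ has a rule with the same head and with a
body contained in $\rec(r)$. So $\LM(Q^h)\subseteq R(Q)\subseteq\LM(Q_k)$, and
$U$ is disjoint from $\LM(Q^h)$. If $k\ge h+q$, no list is longer than $k$ and
$\LM(Q_k)=R(Q)$. Thus the empty set is returned only if
$\overline F\subseteq R(Q)$. In that case $\overline F\subseteq\LM(Q^h)$ by
Lemma \ref{comp}.

For the second statement, note that every rule of $Q_k$ with the head in $U$
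has a body atom in $U$. Suppose $|\IN(a)|\le k/2$ and $|\OCC(a)|\le k/2$ for
all $a\in U$. Then the rules of types 1 and 2 with heads in $U$ are the same
in $Q_k$ and in $Q_{k/2}$. The rules of type 3 retain in $Q_{k/2}$ all their
body atoms from $U$. So every rule of $Q_{k/2}$ with the head in $U$ has a
body atom in $U$, and $U\cap\LM(Q_{k/2})=\emptyset$. The procedure would then
have stopped earlier.

Hence some $a\in U$ has $|\OCC(a)|>k/2$ or $|\IN(a)|>k/2$. In the first case
we are done. In the second, $|\IN(a)|\le k$, since $a$ is not a fact of $Q_k$.
The rules of type 2 give $\IN(a)\subseteq U$, so $|U|>k/2$.
\end{proof}

\begin{theorem}\label{second}
The well-founded model of an arbitrary finite propositional normal program $P$
can be computed deterministically in time $O(h(h+q)+\sz(P))$. In particular,
it can be computed in time $O(|\At(P)|\times|P|+\sz(P))$.
\end{theorem}
\begin{proof}
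Since $hk\ge h+q$ and $k$ is doubled in each pass, a call that ends with the
value $k$ takes $O(hk)$ steps. One call returns the empty set, and it takes
$O(h(h+q))$ steps. At most $h$ calls return a nonempty set without doubling
$k$, and each takes $O(h+q)$ steps.

By Lemma \ref{charge}, after each of the other calls more than $k/2$ atoms
enter $F$ or more than $k/2$ nonlinear rules leave $Q$. The final values of
$k$ in these calls therefore sum to at most $2(h+q)$. This proves the first
bound. The second follows because $h\le n$, $h\le|P|$ and $q\le|P|$.
\end{proof}

For $q=0$, Theorem \ref{second} gives the bound of \cite{lt01}. Its running
time is linear whenever $\sz(P)\ge h(h+q)$.

\section{Conclusions}
\label{conc}

Up to a subpolynomial overhead, the factor $|\At(P)|$ in the cost of the
alternating-fixpoint algorithm can be replaced by the dimension of the
program, and hence by the logarithm of the size of its proofs. This gives an
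almost linear algorithm for the class $\LP_1^*$ and for programs with the
polynomial fringe property. Independently, the factor $\sz(P)$ can be replaced
by the number of rules.

The general problem is not solved here. Take programs of size polynomial in
$n$. Our bounds fail to improve Van Gelder's by a polynomial factor only when
two conditions hold together: the average rule has length $n^{o(1)}$, and the
dimension is $n^{1-o(1)}$. The second condition forces some atom, in some
reduct, to have only proofs with at least $2^{n^{1-o(1)}}$ leaves. We do not
know whether time $O(\sz(P)^{2-\varepsilon})$ can be achieved for such
programs. Nor do we answer the question of \cite{lt01} whether $\LP_1$ admits
an algorithm that is exactly linear.

\end{document}
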